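\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cx{\mathbb{C}}
\def\rl{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\hW{\widehat{W}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\rU{\mathrm{U}}
\def\su{\mathfrak{su}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
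\DeclareMathOperator{\Aut}{Aut}

\title{Classification of Nahm data with arbitrary rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the solutions to Nahm's equations on a bounded interval that are symmetric under any given closed subgroup of $\SO(3)$. Nothing is assumed about the compensating gauge transformations or about the behavior at the endpoints. We prove that symmetric solutions with prescribed poles exist exactly when a system of linear conditions on the poles holds, and that they then form a connected moduli space. The main tool is a rotation equivariant correspondence between all solutions and rational maps to Grassmannians.
\end{abstract}

\maketitle

\section{Background and motivation}

Most of the BPS monopoles that are known explicitly were found by imposing symmetry, often on \emph{Nahm's equations}
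\begin{equation}\label{eq:Nahm}
\dot T_1=[T_2,T_3],\qquad \dot T_2=[T_3,T_1],\qquad \dot T_3=[T_1,T_2]
\end{equation}
for a triple $\cT=(T_1,T_2,T_3)$ of $\mathfrak u(n)$-valued functions. The method has two steps. Representation theory supplies an Ansatz, and one then searches the Ansatz for solutions with the required poles at both ends of an interval. The second step is a nonlinear boundary value problem, and it has mostly been treated one example at a time; see \cite{HMM,HS,BD} for finite groups. Necessary congruences for the charges of symmetric monopoles with generic spectral data were recently given by Cusson \cite{Cusson}.

\smallskip

For spherical symmetry the first step was carried out by Charbonneau, Dayaprema, Lang, Nagy, and Yu \cite{CDLNY}. Their structure theorem gives the block form of a spherically symmetric solution, provided that the symmetry is generated by a representation of $\mathfrak{so}(3)$. A theorem of Lang \cite{Lang} on actions of compact connected groups shows that this proviso always holds. The authors of \cite{CDLNY} also solve the reduced equations for some short chains of representations, and leave the uniqueness of most of these solutions open. The block form does not tell us which poles occur, or how many solutions have given poles.

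\smallskip

Without symmetry, solutions with prescribed poles are classified by holomorphic data \cite{Donaldson,Hurtubise,Bielawski97,Schult}. These classifications single out a direction in $\rl^3$, so they are adapted only to the rotations about one axis. On the monopole side, Jarvis \cite{Jarvis} found a classification by rational maps that respects all rotations, and it was applied to symmetric $\SU(2)$ monopoles in \cite{HMS}. When both residues are irreducible, Hitchin's theorem \cite{Hitchin} transfers it to Nahm data. For reducible residues, the passage from Nahm data to monopoles is constructed in \cite{CN}.

\smallskip

Our main result, Theorem~\ref{thm:structure}, is a structure theorem that classifies the solutions themselves, for every closed subgroup of $\SO(3)$ and in every rank. A symmetric solution has a \emph{type}, which records its two residues together with the action of the group on them. We prove that a type occurs if and only if it satisfies one equality of characters and a system of linear inequalities. For a finite group the system is finite. The solutions of one type form the quotient of a connected complex manifold, whose dimension we compute, by a compact group. We write the inequalities out for $\SO(3)$, $\mathrm O(2)$, $\SO(2)$, and all dihedral and cyclic groups. For the three Platonic groups they are effectively computable, but we do not tabulate them.

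\smallskip

The proof rests on Theorem~\ref{thm:correspondence}, which needs no symmetry. It is a rotation equivariant bijection between all solutions on a bounded interval and rational maps to Grassmannians, under which the residues become the splitting types of the two tautological bundles. The statement is modeled on Jarvis's theorem. We expect, but do not prove, that our map is the Jarvis map of the associated monopole. Our argument uses neither monopoles nor partial differential equations. It lifts every solution to a system of ordinary differential equations that has a comparison principle. In a moving unitary frame that system is the Basu--Harvey--Terashima system, whose solutions are known to produce solutions to Nahm's equations \cite{ST,Bielawski15}. As in \cite{CDLNY}, we work on a single interval and do not treat Nahm data on several adjoining intervals.

\subsection*{Organization of the paper}

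In Section~\ref{sec:symmetries} we define symmetric solutions and their types. In Section~\ref{sec:all} we prove the correspondence with rational maps, and in Section~\ref{sec:structure} the structure theorem. In Section~\ref{sec:examples} we specialize to axial, spherical, and dihedral symmetry, and give an icosahedral example.

\section{Nahm's equations and their symmetries}\label{sec:symmetries}

We fix a bounded interval $(a,b)$ and a point $t_0$ in it. A \emph{solution} of rank $n\geqslant1$ is a solution to \eqref{eq:Nahm} on $(a,b)$ with values in the skew-Hermitian endomorphisms of an $n$-dimensional Hermitian space $V$. We write $V_k$ for the irreducible $k$-dimensional representation of $\SU(2)$, and put $V_0=0$. An operator $X$ also stands for $1\otimes X$ after tensoring with $V_2$, and $\tr_2$ is the partial trace over $V_2$. We use three standard facts.

\begin{enumerate}
\item The traces of the $T_j$ are constant, and adding constant scalars to the $T_j$ preserves \eqref{eq:Nahm}. A solution is therefore an $\su(n)$-valued solution together with a point of $\rl^3$.

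\item Let $\sigma_j$ be the Pauli matrices, and put
\[
M=\sum_j\sigma_j\otimes iT_j,\qquad C=-\sum_jT_j^2\geqslant0 .
\]
Triples $\cT$ correspond to Hermitian operators $M$ on $V_2\otimes V$ with $\tr_2M=0$. Equations \eqref{eq:Nahm} hold if and only if $\dot M+M^2\in1\otimes\End(V)$, and in that case
\begin{equation}\label{eq:Riccati}
\dot M+M^2=C .
\end{equation}

\item Let $\SU(2)$ act on $\PP^1=\PP(V_2)$, so that $H^0(\cO(k-1))\simeq V_k\simeq H^1(\cO(-k-1))$. If $\Gamma\subseteq\SU(2)$ is closed, then every $\Gamma$-equivariant holomorphic vector bundle, or \emph{$\Gamma$-bundle}, has the form $\bigoplus_d\cO(d)\otimes R_d$ for representations $R_d$ of $\Gamma$ that are unique up to isomorphism. Indeed, the Harder--Narasimhan filtration is invariant, it splits by Grothendieck's theorem, and a splitting can be averaged.
\end{enumerate}

From now on $\Gamma\subseteq\SU(2)$ is the preimage of a closed subgroup of $\SO(3)$. We write $\hom=\dim\Hom_\Gamma$, both for representations and for $\Gamma$-bundles.

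\begin{definition}
A \emph{$\Gamma$-symmetric solution} is a solution together with a continuous representation $\rho:\Gamma\to\rU(V)$ such that $\gamma\otimes\rho(\gamma)$ commutes with $M(t)$ for all $\gamma$ and $t$. Two such solutions are \emph{equivalent} if they are conjugate by a constant, equivariant, unitary map.
\end{definition}

The definition in \cite{CDLNY} asks only that each rotation be compensated by some gauge transformation. The next lemma shows that this gives no further solutions. For connected groups, compare \cite{Lang}.

\begin{lemma}\label{lem:lift}
Suppose that for each $\gamma\in\Gamma$ there is $g\in\rU(V)$ such that $\gamma\otimes g$ commutes with $M$. Then $\cT$ is $\Gamma$-symmetric for some $\rho$.
\end{lemma}

\begin{proof}
Decompose $\cT$ into irreducible summands. The group $\Gamma$ permutes their unitary equivalence classes and preserves the multiplicities. Let $M'$ be one summand, and let $\widehat\Gamma$ be the compact group of pairs $(\gamma,g)$ for which $\gamma\otimes g$ commutes with $M'$. By Schur's lemma, $\widehat\Gamma$ is a central extension by $\rU(1)$ of the stabilizer $\Gamma'$ of the class of $M'$, and $\Gamma'$ is closed and of finite index. If the extension splits, then induction from $\Gamma'$ to $\Gamma$ makes the sum over the orbit of $M'$ symmetric, and we are done.

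A finite subgroup of $\SU(2)$ has cyclic or generalized quaternion Sylow subgroups, hence trivial Schur multiplier. Central extensions of $\SU(2)$ and of a circle by $\rU(1)$ also split. There remains the normalizer of a maximal torus, which is generated by the torus and an element $j$ with $j^2=-1$. Over the torus, $\widehat\Gamma$ is a product of two circles, on which a lift $\hat\jmath$ acts by $(z,\lambda)\mapsto(z^{-1},z^m\lambda)$ for some integer $m$. This action fixes $\hat\jmath^{\,2}$, which lies over $z=-1$, so $m$ is even. The lift $z\mapsto(z,z^{-m/2})$ and a suitable scalar multiple of $\hat\jmath$ give a splitting.
\end{proof}

We shall see that every solution has a \emph{residue} $R_j=\lim_{t\to a}(t-a)T_j(t)$, possibly zero, and that $-\frac i2\sigma_j\mapsto-R_j$ integrates to a representation $\varrho$ of $\SU(2)$. If the solution is $\Gamma$-symmetric, then $\rho(\gamma)\varrho(g)\rho(\gamma)^{-1}=\varrho(\gamma g\gamma^{-1})$. Hence $\gamma\mapsto\varrho(\gamma)^{-1}\rho(\gamma)$ is a representation that commutes with $\varrho$, and
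\[
V\simeq\bigoplus_{k\geqslant1}V_k\otimes A_k
\]
for representations $A_k$ of $\Gamma$. Here $\varrho$ acts on the first factors and $\rho$ acts on both. In the same way, $\lim_{t\to b}(t-b)T_j(t)$ gives $V\simeq\bigoplus_{l\geqslant1}V_l\otimes B_l$.

\begin{definition}
The \emph{type} of the solution is the pair of sequences $A=(A_k)$ and $B=(B_l)$, taken up to isomorphism. More generally, any pair of nonzero finite sequences of representations of $\Gamma$ is called a type, and we put
\[
Q_A=\bigoplus_k\cO(k)\otimes A_k,\qquad S_B=\bigoplus_l\cO(-l)\otimes B_l .
\]
\end{definition}

\begin{definition}
A \emph{rational map} is a Hermitian space $U$ with a holomorphic subbundle $S\subseteq U\otimes\cO$, that is, a holomorphic map from $\PP^1$ to a Grassmannian of $U$. We write $Q=(U\otimes\cO)/S$ and call $\deg Q$ the \emph{degree}. The map is \emph{full} if $H^0(S)=0=H^0(Q^*)$. It is \emph{$\Gamma$-equivariant} if $U$ is a unitary representation of $\Gamma$ and $S$ is invariant. A full equivariant map has $Q\simeq Q_A$ and $S\simeq S_B$ for a unique $(A,B)$, which we call its type.
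\end{definition}

\section{Solutions without symmetry assumptions}\label{sec:all}

\begin{theorem}\label{thm:correspondence}
One can assign to each solution of rank $n$ a full rational map of degree $n$, with the following properties.
\begin{enumerate}
\item Up to unitary isomorphism, every full rational map of degree $n$ occurs.
\item Let $M,M'$ be solutions and let $\gamma\in\SU(2)$. The unitary maps $g:V\to V'$ with $(\gamma\otimes g)M=M'(\gamma\otimes g)$ correspond bijectively, and compatibly with composition, to the unitary maps $U\to U'$ that take $S_z$ to $S'_{\gamma z}$ for all $z\in\PP^1$. In particular, equivalence classes of $\Gamma$-symmetric solutions correspond bijectively to unitary equivalence classes of full $\Gamma$-equivariant rational maps.
\item Every solution has residues at $a$ and $b$, and they define representations of $\SU(2)$. A $\Gamma$-symmetric solution has the same type as its rational map.
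\end{enumerate}
\end{theorem}

We first restate rational maps in terms of linear algebra. A \emph{linear datum} is a surjective linear map $\mu:V_2\otimes W\to\hW$ together with a Hermitian form $K_b\geqslant0$ on $\hW^*$, such that, for all nonzero $z\in V_2$ and with $\mu_z=\mu(z\otimes\cdot)$,
\begin{equation}\label{eq:nondeg}
\ker\mu_z=0,\qquad \im\mu_z+\im K_b=\hW .
\end{equation}
We use auxiliary inner products on $W$ and $\hW$ to write Hermitian forms as operators; they are not part of the datum. Giving $K_b$ is the same as giving a subspace $\iota:U\to\hW$ with an inner product of its own, through $K_b=\iota\iota^*$.

A full rational map gives a linear datum, with $W=H^0(Q(-1))$, $\hW=H^0(Q)\supseteq U$, and $\mu$ the multiplication of sections. Conversely, by \eqref{eq:nondeg} the cokernel $Q$ of $\mu:\cO(-1)\otimes W\to\cO\otimes\hW$ is a vector bundle of degree $\dim W$ that is generated by $U$. The resulting rational map is full, because $\iota$ is injective and $\mu$ is surjective. The cohomology sequences of this resolution of $Q$ show that the two constructions are inverse to each other. Both commute with rotations.

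For an orthonormal basis of $V_2$, let $\mu_1,\mu_2$ be the corresponding maps $\mu_z$, and put
\[
\phi(X)=\mu X\mu^*=\sum_\alpha\mu_\alpha X\mu_\alpha^*,\qquad
\phi^*(Y)=\tr_2(\mu^*Y\mu)=\sum_\alpha\mu_\alpha^*Y\mu_\alpha .
\]
We study the system
\begin{equation}\label{eq:system}
\dot p=\phi^*(K^{-1}),\qquad \dot K=-\phi(p^{-1})
\end{equation}
for positive definite Hermitian forms $p(t)$ on $W$ and $K(t)$ on $\hW^*$. It does not depend on the auxiliary inner products or on the basis of $V_2$. Since $p$ increases and $K$ decreases, the limits $p(a)$ and $K(b)$ exist. The boundary conditions are
\begin{equation}\label{eq:bc}
p(a)=0,\qquad K(b)=K_b .
\end{equation}

\subsection{The linear datum of a solution}

Fix a solution and put $D=\frac{d}{dt}-M$. Let $W$ be the space of $V$-valued solutions to $\ddot w=Cw$ that tend to zero at $a$, and let $u(t):W\to V$ be evaluation at $t$. We write $u^{-*}$ for $(u^*)^{-1}$.

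\begin{lemma}\label{lem:u}
Each $u(t)$ is invertible. The operator $G=u^*Du$ on $V_2\otimes W$ is Hermitian and nonnegative, and with $p=u^*u$ we have
\begin{equation}\label{eq:G}
\dot G=Gp^{-1}G,\qquad \dot p=2u^*\dot u=\tr_2G .
\end{equation}
\end{lemma}

\begin{proof}
If $\ddot w=Cw$, then $|w|^2$ is convex. So $w=0$ if $w$ tends to zero at two points of $[a,b)$, and in particular $u(t)$ is injective. For the same reason, for each $s\in(a,t_0)$ there is a unique $\End(V)$-valued solution $u_s$ with $u_s(s)=0$ and $u_s(t_0)=1$. Convexity gives
\begin{equation}\label{eq:convex}
\|u_s(t)\|^2\leqslant\frac{t-a}{t_0-a}\qquad(s\leqslant t\leqslant t_0).
\end{equation}
Hence the $u_s$ converge along a sequence $s\to a$, and the columns of the limit are $n$ independent elements of $W$. Thus $u(t)$ is invertible, and the limit is $u$ once we identify $W$ with $V$ by $u(t_0)$.

For any matrix solution $v$ to $\ddot v=Cv$, equation \eqref{eq:Riccati} gives $\frac d{dt}Dv=-MDv$, and so
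\[
\frac d{dt}(v^*Dv)=(Dv)^*Dv .
\]
Therefore $u_s^*Du_s$ is Hermitian and nonnegative for $t\geqslant s$, and so is $G$. Taking $v=u$ and using $Du=u^{-*}G$ gives the first equation in \eqref{eq:G}. Finally, $\tr_2M=0$ gives $\tr_2G=2u^*\dot u$. This operator is Hermitian, so it equals $\dot p$.
\end{proof}

Read as the linear equation $\dot G=(Gp^{-1})G$, the first equation shows that $\ker G$ is constant. Let $\mu$ be the projection onto $\hW=(V_2\otimes W)/\ker G$, and write $G=\mu^*K^{-1}\mu$ with $K>0$. Then \eqref{eq:G} becomes \eqref{eq:system}. We have $p(a)=0$, and we define $K_b=K(b)$.

\begin{lemma}
The pair $(\mu,K_b)$ is a linear datum.
\end{lemma}

\begin{proof}
Take $z$ as the first vector of the basis of $V_2$. If the second condition in \eqref{eq:nondeg} fails, then $\mu_1^*\xi=0$ and $K_b\xi=0$ for some $\xi\neq0$. Put $f=\langle\xi,K\xi\rangle>0$ and $y=p^{-1}\mu_2^*\xi$. Then
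\[
\dot f=-\langle\xi,\mu_2y\rangle,\qquad
\ddot f=\langle y,\dot py\rangle\geqslant\langle\mu_2y,K^{-1}\mu_2y\rangle .
\]
By the Cauchy--Schwarz inequality $\dot f^2\leqslant f\ddot f$, so $\log f$ is convex. A convex function on a bounded interval is bounded below, which contradicts $f(t)\to0$ as $t\to b$.

If $\mu_1w=0$ with $w\neq0$, the same argument applies to $f=\langle w,pw\rangle$ and $y=K^{-1}\mu_2w$, and contradicts $p(a)=0$.
\end{proof}

This defines the assignment in Theorem~\ref{thm:correspondence}. The solution is recovered as follows.

\begin{lemma}\label{lem:inverse}
Let $(p,K)$ solve \eqref{eq:system} and \eqref{eq:bc} for a linear datum. Define $u$ and $M$ by
\begin{equation}\label{eq:recover}
\dot u=\tfrac12up^{-1}\dot p,\qquad P=u^{-*}\mu^*K^{-1}\mu u^{-1},\qquad M=\tfrac12\tr_2P-P,
\end{equation}
with $u(t_0)=p(t_0)^{1/2}$. Then $M$ is a solution whose linear datum is the given one.
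\end{lemma}

\begin{proof}
Both $u^*u$ and $p$ solve $2\dot x=\dot pp^{-1}x+xp^{-1}\dot p$, so they are equal. Hence $N=\frac12\tr_2P$ equals $\dot uu^{-1}$. The operator $G=\mu^*K^{-1}\mu$ satisfies $\dot G=Gp^{-1}G$, so $\dot P=-NP-PN+P^2$. It follows that $M=N-P$ satisfies $\dot M+M^2=\dot N+N^2$. Thus $M$ is a solution with $C=\dot N+N^2$, and $\ddot u=Cu$. As $u$ tends to zero at $a$ and $u^*Du=u^*Pu=G$, the construction above returns $\mu$, $p$, and $K$.
\end{proof}

\subsection{The boundary value problem}

\begin{lemma}\label{lem:comparison}
Let $(p,K)$ and $(p',K')$ solve \eqref{eq:system} on $(a,b)$. If $p'(a)=0$ and $K(b)\leqslant K'(b)$, then $p'\leqslant p$ and $K\leqslant K'$.
\end{lemma}

\begin{proof}
On $(a+\epsilon,b)$, put $p_\epsilon(t)=p'(t-\epsilon)$ and $K_\epsilon(t)=K'(t-\epsilon)$. There $p_\epsilon$ is bounded, so $\delta p_\epsilon\leqslant p(a+\epsilon)\leqslant p$ for some $\delta>0$. Let $\lambda$ be the least constant with $p_\epsilon\leqslant\lambda p$ on this interval, and suppose that $\lambda>1$. Since $K(b)\leqslant K_\epsilon(b)$, we get
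\[
K(t)=K(b)+\int_t^b\phi(p^{-1})\leqslant\lambda K_\epsilon(t),
\]
and therefore
\[
p_\epsilon(t)=\int_{a+\epsilon}^t\phi^*(K_\epsilon^{-1})\leqslant\lambda\bigl(p(t)-p(a+\epsilon)\bigr)\leqslant\lambda p(t)-\lambda\delta p_\epsilon(t).
\]
This contradicts the minimality of $\lambda$. So $p_\epsilon\leqslant p$. Letting $\epsilon\to0$ gives $p'\leqslant p$, and then $K\leqslant K'$ by integration.
\end{proof}

We need two decompositions of a linear datum. Write $Q\simeq Q_A$ and $S\simeq S_B$, where the $A_k$ and $B_l$ are merely vector spaces if no group is given.

The first is $W=\bigoplus V_k\otimes A_k$ and $\hW=\bigoplus V_{k+1}\otimes A_k$, with $\ker\mu=\bigoplus V_{k-1}\otimes A_k$. Let $\mathsf k$ act as $k$ on the $k$th summand of $W$ and of $\hW$. By Schur's lemma we can choose inner products, invariant on the factors $V_k$ and $V_{k+1}$, such that $\phi(1)=\mathsf k$. Taking traces gives $\phi^*(1)=\mathsf k+1$. For each $\lambda>0$, the system \eqref{eq:system} then has the solution
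\begin{equation}\label{eq:model}
p_\lambda=\lambda^{-1}(t-a)^{\mathsf k+1},\qquad K_\lambda=\lambda(t-a)^{-\mathsf k}.
\end{equation}

The second comes from the connecting homomorphisms, which give
\[
W\simeq H^1(S(-1))=\bigoplus V_l\otimes B_l,\qquad \hW/U\simeq H^1(S)=\bigoplus V_{l-1}\otimes B_l .
\]
They commute with multiplication by sections of $\cO(1)$, so $\mu^{-1}(U)=\bigoplus V_{l+1}\otimes B_l$. When we use this decomposition, we take an inner product adapted to it and let $\mathsf l$ act as $l$ on the $l$th summand. Let $\Pi$ be the orthogonal projection of $V_2\otimes W$ onto
\begin{equation}\label{eq:Pi}
\mu^{-1}(U)^\perp=\bigoplus V_{l-1}\otimes B_l .
\end{equation}
By Schur's lemma, $\tr_2\Pi=(\mathsf l-1)/\mathsf l$.

\begin{proposition}\label{prop:bvp}
For every linear datum, \eqref{eq:system} and \eqref{eq:bc} have exactly one solution.
\end{proposition}

\begin{proof}
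Uniqueness follows from Lemma~\ref{lem:comparison}. For a continuous positive definite function $X$ on $(a,b)$ that is bounded near $b$, put
\[
K_X(t)=K_b+\int_t^b\phi(X),\qquad p_X(t)=\int_a^t\phi^*(K_X^{-1}),\qquad \Theta(X)=p_X^{-1}.
\]
Here $K_X>0$ because $\mu$ is surjective, $K_X^{-1}$ is bounded near $a$ because it increases, and $p_X>0$ because $\mu_1$ is injective. The map $\Theta$ preserves order, and a fixed point solves our problem. We construct an upper and a lower barrier.

Let $X_+=p_\lambda^{-1}$, with $\lambda$ so large that $K_\lambda(b)\geqslant K_b$. Then $K_{X_+}\leqslant K_\lambda$, so $\Theta(X_+)\leqslant X_+$.

Using the second decomposition, let $X_-=c\,\mathsf l\,(b-t)^{\mathsf l-1}$ with $c>0$. Then $K_{X_-}=\iota\iota^*+\mu h\mu^*$, where $h=c(b-t)^{\mathsf l}$. By \eqref{eq:Pi} there is a linear map $L:V_2\otimes W\to U$, independent of $c$ and $t$, with $\mu=\mu\Pi+\iota L$. The Cauchy--Schwarz inequality gives
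\[
|\langle\eta,\mu\xi\rangle|^2\leqslant\langle\eta,K_{X_-}\eta\rangle\bigl(\langle\Pi\xi,h^{-1}\Pi\xi\rangle+|L\xi|^2\bigr)
\]
for all $\eta$ and $\xi$. That is, $\mu^*K_{X_-}^{-1}\mu\leqslant\Pi h^{-1}\Pi+L^*L$. Taking the partial trace and integrating, we obtain
\[
p_{X_-}(t)\leqslant\frac1{c\,\mathsf l}\Bigl((b-t)^{1-\mathsf l}-(b-a)^{1-\mathsf l}\Bigr)+2(b-a)\|L\|^2 .
\]
For small $c$ the right side is at most $X_-^{-1}$, so $\Theta(X_-)\geqslant X_-$.

Since $X_-$ is bounded, we can increase $\lambda$ so that $X_-\leqslant X_+$. The iterates $\Theta^j(X_-)$ then increase and stay below $X_+$. By dominated convergence their limit $X$ satisfies $X=p_X^{-1}$. It is therefore continuous, and $(p_X,K_X)$ is the required solution.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{thm:correspondence}]
Part (1) follows from Proposition~\ref{prop:bvp} and Lemma~\ref{lem:inverse}. A map $g$ as in part (2) induces an isomorphism $f:W\to W'$, by $w\mapsto gw$, such that $\gamma\otimes f$ identifies the two linear data. Conversely, let $f$ be any isomorphism with this property. By uniqueness it identifies $(p,K)$ with $(p',K')$. By Lemma~\ref{lem:u}, the relations \eqref{eq:recover} hold for both solutions. So $g=u'(t)fu(t)^{-1}$ is unitary and independent of $t$, and $(\gamma\otimes g)M=M'(\gamma\otimes g)$. These two constructions are inverse to each other, continuous, and compatible with composition.
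\end{proof}

\subsection{The poles}

\begin{proof}[Proof of part (3) of Theorem~\ref{thm:correspondence}]
If a group $\Gamma$ is given, we choose both decompositions and their inner products to be invariant. Lemma~\ref{lem:comparison}, applied on $(a,t_0)$ with the solutions \eqref{eq:model}, gives constants $0<\lambda<\Lambda$ such that
\begin{equation}\label{eq:bounds}
p_\Lambda\leqslant p\leqslant p_\lambda,\qquad K_\lambda\leqslant K\leqslant K_\Lambda\qquad\text{on }(a,t_0).
\end{equation}
The nonnegative operator $P$ in \eqref{eq:recover} thus has trace $\tr(K^{-1}\phi(p^{-1}))=O((t-a)^{-1})$. Hence $(t-a)\cT$ is bounded near $a$.

Following Kronheimer \cite{Kronheimer}, we note that $Y_j(s)=e^{-s}T_j(a+e^{-s})$ is a downward gradient trajectory of the polynomial $\frac12|Y|^2+\langle Y_1,[Y_2,Y_3]\rangle$. A bounded gradient trajectory of a real analytic function converges to a critical point \cite{Loj}. So the residue $R$ exists and satisfies $[R_2,R_3]=-R_1$ and the cyclic permutations of this equation. It defines a representation, and a decomposition $V\simeq\bigoplus V_k\otimes A'_k$. We must show that $A'=A$.

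Consider the solution $R/s$ on $(0,1)$. On $V_k\otimes A_k'$ it has $C=(k^2-1)/(4s^2)$, so that we can take $u=s^{(k+1)/2}$. Its operator $M$ equals $-(k-1)/(2s)$ on $V_{k+1}\otimes A'_k$ and $(k+1)/(2s)$ on $V_{k-1}\otimes A'_k$. So $\ker G=\bigoplus V_{k-1}\otimes A_k'$, and the quotient bundle of this solution is $Q_{A'}$.

Now rescale the original solution. As $\epsilon\to0$, the solutions $\epsilon\cT(a+\epsilon s)$ converge locally uniformly to $R/s$. Put
\[
u_\epsilon(s)=u(a+\epsilon s)\,\epsilon^{-(\mathsf k+1)/2},\qquad
K^\epsilon(s)=\epsilon^{\mathsf k/2}K(a+\epsilon s)\,\epsilon^{\mathsf k/2}.
\]
Then $u_\epsilon$ solves the second order equation of the rescaled solution, and the corresponding operator $G$ is $\mu^*(K^\epsilon)^{-1}\mu$. By \eqref{eq:bounds},
\[
\Lambda^{-1}s^{\mathsf k+1}\leqslant u_\epsilon^*u_\epsilon\leqslant\lambda^{-1}s^{\mathsf k+1},\qquad
\lambda s^{-\mathsf k}\leqslant K^\epsilon\leqslant\Lambda s^{-\mathsf k}.
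\]
Along a subsequence, $u_\epsilon$ therefore converges locally in $C^1$ to an invertible equivariant solution $u_0$ of the second order equation of $R/s$. It tends to zero at $s=0$, and its operator $G$ has kernel exactly $\ker\mu$. Since $W$ and $\ker\mu$ determine the quotient bundle, $Q\simeq Q_{A'}$. Thus $A'=A$.

For the other end, consider the solution $-\cT(-t)$ on $(-b,-a)$. Its residue at $-b$ is the residue of $\cT$ at $b$. By what we have just proved, it suffices to show that its quotient bundle is $\bigoplus\cO(l)\otimes B_l$. Use the second decomposition, and put $h(t)=\int_t^bp^{-1}$ and $v=uh$. Then $\dot v=\dot uh-u^{-*}$, and $\ddot v=Cv$ because $u^*\dot u$ is Hermitian. Since $p$ increases, $v^*v=hph\leqslant(b-t)h$, which tends to zero at $b$. So $v$ plays the role of $u$ for the reversed solution, whose operator $G$ has the same kernel as
\[
Dv=u^{-*}(\mu^*K^{-1}\mu h-1).
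\]
This kernel lies in $\im\mu^*$. From $K=K_b+\mu h\mu^*$ we get
\[
(\mu^*K^{-1}\mu h-1)\mu^*=-\mu^*K^{-1}K_b .
\]
Hence the kernel is $\mu^*(\ker K_b)=\mu^{-1}(U)^\perp$. By \eqref{eq:Pi} it equals $\bigoplus V_{l-1}\otimes B_l$, as required.
\end{proof}

\section{Symmetric solutions}\label{sec:structure}

\subsection{Structure theorem for an arbitrary closed group}

Let $\cM(A,B)$ be the set of equivalence classes of $\Gamma$-symmetric solutions of type $(A,B)$. We give it the quotient topology defined by the values $\cT(t_0)$. If it is nonempty, then the exact sequence $0\to U\to H^0(Q)\to H^1(S)\to0$ shows that, in the representation ring of $\Gamma$,
\begin{equation}\label{eq:U}
U=\sum_kV_{k+1}\otimes A_k-\sum_lV_{l-1}\otimes B_l .
\end{equation}

\begin{definition}
A type $(A',B')$ is \emph{elementary} if $\cM(A',B')$ is a single point and the representation $U'$ given by \eqref{eq:U} is irreducible. For two sequences of representations we put
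\[
\langle A',A\rangle=\sum_{j<k}\hom(A'_j,V_{k-j}\otimes A_k).
\]
\end{definition}

\begin{theorem}[Structure theorem for symmetric solutions]\label{thm:structure}
Let $\Gamma\subseteq\SU(2)$ be the preimage of any closed subgroup of $\SO(3)$. Every solution that is invariant up to gauge under this subgroup is $\Gamma$-symmetric of some type. For every type $(A,B)$ the following hold.
\begin{enumerate}
\item A $\Gamma$-symmetric solution of type $(A,B)$ exists if and only if
\begin{equation}\label{eq:character}
V\coloneqq\bigoplus_kV_k\otimes A_k\simeq\bigoplus_lV_l\otimes B_l
\end{equation}
as representations of $\Gamma$, and
\begin{equation}\label{eq:inequality}
\langle A',A\rangle+\langle B',B\rangle\leqslant\hom(U',V)
\end{equation}
for every elementary type $(A',B')$.

\item In that case, let $U$ be given by \eqref{eq:U}, and let $Z$ be the set of equivariant rational maps $S\subseteq U\otimes\cO$ of type $(A,B)$. Then $Z$ is a connected complex manifold of dimension
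\begin{equation}\label{eq:dimension}
\dim\Ext^1_\Gamma(Q_A,S_B)+\hom(U,U)-\hom(Q_A,Q_A)-\hom(S_B,S_B),
\end{equation}
and $\cM(A,B)$ is homeomorphic to the quotient of $Z$ by the group of equivariant unitary automorphisms of $U$.

\item If $\Gamma$ is finite, then there are only finitely many elementary types. Their ranks are at most $\frac14(c_\Gamma+2)(\dim U')^2$, where $c_\Gamma=\sum_{\gamma\neq\pm1}|\sin\theta_\gamma|^{-1}$ and $e^{\pm i\theta_\gamma}$ are the eigenvalues of $\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
The traces of a symmetric solution form a $\Gamma$-fixed vector in $\rl^3$, and subtracting them does not change the type. So part (1) holds verbatim for $\su(n)$-valued solutions, and $\cM(A,B)$ is the product of their moduli space with $(\rl^3)^\Gamma$. The last factor is trivial unless the group is cyclic or a circle.
\end{remark}

By Theorem~\ref{thm:correspondence}, part (1) asks when some equivariant extension of $Q_A$ by $S_B$ is a trivial bundle. The inequalities first give such an extension for a multiple of the type, through the following known result.

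\begin{theorem}[\cite{FR}; see {\cite[Theorem~1.4]{GGOW}}]\label{thm:shrunk}
Let $\cL$ be a linear space of maps between two complex vector spaces of the same finite dimension. Suppose that for every subspace $\cA$ of the source, the span of $\cL\cA$ has dimension at least $\dim\cA$. Then $\cL\otimes\End(\cx^m)$ contains an invertible element for some $m\geqslant1$.
\end{theorem}

It remains to remove the multiple.

\subsection{Saturation}

The next two lemmas are saturation statements in the spirit of \cite{DW}. The idea of proving such a statement by moves that commute with taking multiples comes from Fei's use of mutations \cite{Fei}.

\begin{lemma}\label{lem:kappa}
For $\Gamma$-bundles $\cE$ and $\cF$, let $\kappa(\cE,\cF)$ be the minimum of $h^0(\ker f)$ over $f\in\Hom_\Gamma(\cE,\cF)$. Then $\kappa(\cE^{\oplus m},\cF^{\oplus m})=m\,\kappa(\cE,\cF)$.
\end{lemma}

\begin{proof}
The minimum is attained on a nonempty Zariski open set. Write $\cE=\bigoplus\cO(d)\otimes E_d$ and $\cF=\bigoplus\cO(d)\otimes F_d$. We use four moves.
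\begin{enumerate}
\item[(a)] Deleting summands of negative degree does not change $\kappa$, because they have no sections.
\item[(b)] Cancelling a common summand of $\cE$ and $\cF$ does not change $\kappa$. Indeed, a general $f$ is invertible on that summand, and Gaussian elimination splits it off.
\item[(c)] Deleting from $\cE$ a summand $\cE_0$ with $\Hom_\Gamma(\cE_0,\cF)=0$ lowers $\kappa$ by $h^0(\cE_0)$.
\item[(d)] Suppose that $\hom(E_d,F_d)=0$ and $F_{d-2}=0$, and write $\cF=\cF_0\oplus(\cO(d)\otimes F_d)$. Then $\kappa$ does not change when we pass to
\[
\cE'=\cE\oplus(\cO(d-2)\otimes F_d),\qquad \cF'=\cF_0\oplus\cF_1,\qquad \cF_1=\cO(d-1)\otimes V_2\otimes F_d .
\]
\end{enumerate}

To prove (d), consider the Euler sequence
\[
0\longrightarrow\cO(d-2)\otimes F_d\overset{\varepsilon}{\longrightarrow}\cF_1\longrightarrow\cO(d)\otimes F_d\longrightarrow0,
\]
which identifies $\cF$ with $\cF'/\im\varepsilon$. For any $f$, the component in $\cO(d)\otimes F_d$ vanishes on the summands of $\cE$ of degree at least $d$. On a summand of degree $j<d$ it lifts to $\cF_1$, since $H^1(\cO(d-2-j))=0$. So $f$ has an equivariant lift $\tilde f:\cE\to\cF'$, and $(\tilde f,\varepsilon):\cE'\to\cF'$ has kernel isomorphic to $\ker f$. Thus $\kappa(\cE',\cF')\leqslant\kappa(\cE,\cF)$.

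Conversely, let $g$ be the restriction of a map $f':\cE'\to\cF'$ to $\cO(d-2)\otimes F_d$. As $F_{d-2}=0$, it takes values in summands of degree $j\geqslant d-1$. For these $H^1(\cO(j-d))=0$, so $g=\alpha\varepsilon$ for an equivariant $\alpha:\cF_1\to\cF'$. The component of $\alpha$ in $\End(\cF_1)$ is uniquely determined by $g$, is linear in $g$, and is the identity if $g=\varepsilon$. So it is invertible for general $f'$. After an automorphism of $\cF'$ we then have $g=\varepsilon$, and $f'$ induces a map $\cE\to\cF$ with isomorphic kernel. This proves (d).

Let $d_0\geqslant0$ be the largest degree that occurs in $\cE\oplus\cF$. Apply (a). Then, for $d\equiv d_0\pmod 2$ increasing from $0$ or $1$ to $d_0$, apply (b) in degree $d$ followed by (d). This is allowed, because $F_{d-2}$ has just been made zero. Afterwards all degrees in $\cF$ are less than $d_0$, and (c) removes the part of $\cE$ of degree $d_0$. We have lowered $d_0$, so finitely many moves lead to the pair $(0,0)$. The same moves, with every summand repeated $m$ times, apply to $(\cE^{\oplus m},\cF^{\oplus m})$, and each contribution from (c) is multiplied by $m$.
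\end{proof}

\begin{lemma}\label{lem:saturation}
For $\Gamma$-bundles $Q$ and $S$, let $\eta(Q,S)$ be the minimum of $h^0(E)$ over all equivariant extensions $0\to S\to E\to Q\to0$. Then $\eta(Q^{\oplus m},S^{\oplus m})=m\,\eta(Q,S)$.
\end{lemma}

\begin{proof}
Write $S=\bigoplus S_i$, with $S_i=\cO(s_i)\otimes R_i$ and $s_1<s_2<\cdots$. Choose integers $d_i$ larger than all degrees in $Q$ and $S$, with $d_{i+1}\geqslant d_i+2$. Twisting the sequences $0\to\cO(-k)\to\cO\otimes V_{k+1}\to\cO(1)\otimes V_k\to0$ gives resolutions
\[
0\longrightarrow S_i\longrightarrow\cE_i\longrightarrow\cF_i\longrightarrow0,
\]
where all summands of $\cE_i$ have degree $d_i$ and all summands of $\cF_i$ have degree $d_i+1$.

A general equivariant map $\cE_i\to\cF_i$ is surjective, and its kernel $L$ has $H^0(L(-s_i-1))=0$, because these conditions are open. As $L$ has slope $s_i$, it has the form $\cO(s_i)\otimes R$. Twisting by $\cO(-s_i)$ and taking sections shows that $R\simeq R_i$.

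Put $\cE=\bigoplus\cE_i$ and $\cF=\bigoplus\cF_i$. There are no nonzero maps $\cE_i\to\cF_j$ with $j<i$. A general equivariant $f_1:\cE\to\cF$ is therefore surjective, and its kernel is an iterated extension of the $S_i$ in which the higher degrees are the subbundles. Such an extension splits, so $\ker f_1\simeq S$. For $f_0:Q\to\cF$, the kernel of $(f_0,f_1):Q\oplus\cE\to\cF$ is the pullback by $-f_0$ of the extension $0\to S\to\cE\to\cF\to0$. Every extension of $Q$ by $S$ arises in this way, since $\Ext^1(Q,\cE)=0$. Hence $\eta(Q,S)=\kappa(Q\oplus\cE,\cF)$. The construction commutes with taking $m$ copies, so Lemma~\ref{lem:kappa} applies.
\end{proof}

\subsection{Proof of the structure theorem}

The first assertion is Lemma~\ref{lem:lift} together with Theorem~\ref{thm:correspondence}(3). Write $Q=Q_A$ and $S=S_B$. For $e\in\Ext^1_\Gamma(Q,S)$, let $E_e$ be the extension, and let
\[
\delta_e:H^0(Q(-1))\longrightarrow H^1(S(-1))
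\]
be the connecting homomorphism, which is linear in $e$. Its source and target are the two sides of \eqref{eq:character}. Its kernel and cokernel are $H^0(E_e(-1))$ and $H^1(E_e(-1))$, so $E_e$ is a trivial bundle exactly when $\delta_e$ is invertible. By Theorem~\ref{thm:correspondence}, the type occurs if and only if the Zariski open set
\[
\Omega=\{e\in\Ext^1_\Gamma(Q,S):\delta_e\text{ is invertible}\}
\]
is nonempty.

\begin{proof}[Proof of part (1)]
Condition \eqref{eq:character} is necessary, so we assume it. Let $\nu$ be an irreducible representation of $\Gamma$, and put $F=\nu\otimes\cO(1)$ and $n_\nu=\hom(\nu,V)$. By Serre duality, the $\nu$-isotypic part of $\delta_e$ is, up to sign, the pairing
\begin{equation}\label{eq:pairing}
\Hom_\Gamma(F,Q)\times\Hom_\Gamma(S(2),F)\longrightarrow\cx,\qquad(\alpha,\beta)\longmapsto e(\alpha\beta),
\end{equation}
where $\Ext^1_\Gamma(Q,S)=\Hom_\Gamma(S(2),Q)^*$. Both factors have dimension $n_\nu$. For an invariant subbundle $F'\subseteq F$, the subspaces $\Hom_\Gamma(F/F',Q)$ and $\Hom_\Gamma(S(2),F')$ are orthogonal for every $e$. Let $\omega(F')$ be the sum of their dimensions. If $F'(-1)\subseteq\nu\otimes\cO$ is a rational map of type $(A',B')$, then
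\[
\omega(F')=\hom(Q_{A'}(1),Q_A)+\hom(S_B(1),S_{B'})=\langle A',A\rangle+\langle B',B\rangle .
\]
If $\Omega$ is nonempty, then \eqref{eq:pairing} is perfect for some $e$, and so $\omega(F')\leqslant n_\nu$. This proves that \eqref{eq:inequality} is necessary.

Now assume \eqref{eq:inequality}. We claim that $\omega(F')\leqslant n_\nu$ for all invariant subbundles. Let $F'\vee F''$ be the smallest subbundle containing $F'$ and $F''$. Comparing sums and intersections of the subspaces above, and using that $Q$ is torsion free, we find
\begin{equation}\label{eq:supermodular}
\omega(F'\cap F'')+\omega(F'\vee F'')\geqslant\omega(F')+\omega(F'').
\end{equation}
Suppose that $\max\omega>n_\nu$, and let $F'$ be a maximizer of least rank. It is neither $0$ nor $F$, since $\omega=n_\nu$ there. As $\nu$ is irreducible, $F'(-1)\subseteq\nu\otimes\cO$ is a full rational map. Any $F''$ of the same type is also a maximizer, and then so is $F'\cap F''$, by \eqref{eq:supermodular}. Minimality of the rank forces $F''=F'$. By Theorem~\ref{thm:correspondence}, the type of $F'(-1)$ is thus elementary. It violates \eqref{eq:inequality}, and this contradiction proves the claim.

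Let $\cA\subseteq\Hom_\Gamma(F,Q)$ be a subspace, and let $\cB$ be the annihilator of the span of all $\delta_e(\cA)$. Then $\alpha\beta=0$ for all $\alpha\in\cA$ and $\beta\in\cB$. The common kernel $F'$ of the maps in $\cA$ is an invariant subbundle, and
\[
\dim\cA+\dim\cB\leqslant\omega(F')\leqslant n_\nu .
\]
So Theorem~\ref{thm:shrunk} applies to the $\nu$-isotypic parts of the maps $\delta_e$. It gives $m_\nu$ such that the $\nu$-isotypic part of the connecting homomorphism is invertible for some extension of $Q^{\oplus m_\nu}$ by $S^{\oplus m_\nu}$. Let $m$ be a common multiple of the $m_\nu$, for the finitely many $\nu$ that occur in $V$. A general extension of $Q^{\oplus m}$ by $S^{\oplus m}$ then has all isotypic parts invertible, so $\eta(Q(-1)^{\oplus m},S(-1)^{\oplus m})=0$. By Lemma~\ref{lem:saturation}, $\eta(Q(-1),S(-1))=0$. Hence some $\delta_e$ is injective, and by \eqref{eq:character} it is invertible.
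\end{proof}

\begin{proof}[Proof of part (2)]
Let $\widetilde Z$ be the space of equivariant exact sequences $0\to S\to U\otimes\cO\to Q\to0$. Such a sequence is a class $e\in\Omega$ together with an equivariant isomorphism $U\simeq H^0(E_e)$. So $\widetilde Z$ is a principal $\Aut_\Gamma(U)$-bundle over $\Omega$, and hence a connected complex manifold. The group $\Aut_\Gamma(S)\times\Aut_\Gamma(Q)$ acts freely and properly on it, because the two maps in the sequence are fiberwise injective and surjective, respectively. The quotient is $Z$, which gives \eqref{eq:dimension}. Theorem~\ref{thm:correspondence} gives the stated bijection, and it remains to check that it is continuous in both directions.

Take a convergent sequence in $\widetilde Z$. Then $\mu$ is fixed, while $K_b$ and the second decomposition converge. So the constants $c$ and $\lambda$ in the barriers of Proposition~\ref{prop:bvp} can be chosen uniformly. Every subsequence of the solutions $(p_j,K_j)$ therefore has a further subsequence that converges locally uniformly to a solution to \eqref{eq:system}. The limit satisfies \eqref{eq:bc}, since $K_j^{-1}\leqslant K_j(t_0)^{-1}$ on $(a,t_0)$ and $p_j^{-1}\leqslant p_j(t_0)^{-1}$ on $(t_0,b)$. By uniqueness the whole sequence converges, and by \eqref{eq:recover} so do the solutions to Nahm's equations.

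Conversely, let $\cT_j(t_0)\to\cT(t_0)$, where all the solutions have type $(A,B)$. Normalize $u_j(t_0)=1$. The bound \eqref{eq:convex} holds for every $u_j$ on $(a,t_0]$, so any limit of the $u_j$ tends to zero at $a$. Thus $u_j\to u$ and $G_j(t_0)\to G(t_0)$. Take $\mu_j=G_j(t_0)^{1/2}$, as a map onto its image. Then
\[
K_j(b)=1-\mu_j\Bigl(\int_{t_0}^bp_j^{-1}\Bigr)\mu_j^*
\]
converges by dominated convergence, since $p_j^{-1}\leqslant1$ on $(t_0,b)$. The ranks of $\mu_j$ and $K_j(b)$ are fixed by the type. So the rational maps $S_j$ converge, after suitable equivariant unitary identifications of the spaces $U_j$ with $U$. The spaces $\Hom_\Gamma(S,S_j)$ and $\Hom_\Gamma(Q_j,Q)$ have constant dimension, also in the limit, and so they converge too. We can therefore lift the $S_j$ to a convergent sequence in $\widetilde Z$.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $(A,B)$ be elementary of rank $n$. Forgetting the action, write $Q=\bigoplus_{i=1}^r\cO(k_i)$ and $S=\bigoplus_{j=1}^s\cO(-l_j)$, so that $r+s=\dim U$ and $\sum k_i=\sum l_j=n$. Let $\chi$ be the character of $\Ext^1(Q,S)-\End(Q)-\End(S)$. Only scalars commute with $\Gamma$ on $U$, so $Z$ is a point. By \eqref{eq:dimension}, the average of $\chi$ is then $-1$.

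We have $\dim\Ext^1(Q,S)=(r+s)n-rs$, while $\dim\End(Q)\leqslant r+(r-1)n$ and $\dim\End(S)\leqslant s+(s-1)n$. Since $-1$ acts on $U$ by a scalar,
\[
\chi(-1)=\chi(1)\geqslant2n-rs-r-s\geqslant2n-(\dim U)^2 .
\]
For $\gamma\neq\pm1$, the character of every $V_d$ at $\gamma$ is bounded by $|\sin\theta_\gamma|^{-1}$. Hence $|\chi(\gamma)|\leqslant(\dim U)^2|\sin\theta_\gamma|^{-1}$. Summing over $\Gamma$ gives $4n\leqslant(c_\Gamma+2)(\dim U)^2$. A finite group has finitely many irreducible representations, and finitely many types of each rank.
\end{proof}

\begin{remark}
For finite $\Gamma$, the elementary types can be listed by a finite computation. Among the types within the bound of part (3), one keeps those for which \eqref{eq:character} holds, \eqref{eq:U} is irreducible, \eqref{eq:dimension} vanishes, and the polynomial $\det\delta_e$ is not identically zero.
\end{remark}

\section{Axial, spherical, and discrete symmetry}\label{sec:examples}

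\subsection{Axially symmetric solutions}

\begin{corollary}
If $\Gamma$ is cyclic or a circle, then a type occurs if and only if \eqref{eq:character} holds. Any two $n$-dimensional representations of $\SU(2)$ are the residues at $a$ and $b$ of an axially symmetric solution.
\end{corollary}

\begin{proof}
The irreducible representations of $\Gamma$ are one-dimensional, so there are no elementary types. For the second claim, twist each irreducible summand of the two given representations by a character of the circle. We can choose the characters so that, on each side, the weights of the summands partition $\{1-n,3-n,\dots,n-1\}$. Then \eqref{eq:character} holds.
\end{proof}

\subsection{Spherically symmetric solutions}

Let $\Gamma=\SU(2)$, and let $(A,B)$ satisfy \eqref{eq:character}. Decomposing the $A_k$ writes $V$ as a sum of blocks $V_k\otimes V_w$. For $m\geqslant1$, let $n_m$ be the multiplicity of $V_m$ in $V$. Let
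\[
d_{m,1}\geqslant d_{m,2}\geqslant\dots\geqslant d_{m,n_m}
\]
be the numbers $k-w$ for the blocks that contain $V_m$. Define $e_{m,1}\geqslant\dots\geqslant e_{m,n_m}$ from $B$ in the same way.

\begin{corollary}\label{cor:spherical}
A spherically symmetric solution of type $(A,B)$ exists if and only if
\[
d_{m,i}+e_{m,n_m+1-i}\leqslant0\qquad\text{for all $m$ and all $1\leqslant i\leqslant n_m$.}
\]
Moreover, for all $q,r\geqslant1$ there is, up to equivalence, exactly one spherically symmetric solution with $V\simeq V_q\otimes V_r$ whose residues are $V_q^{\oplus r}$ at $a$ and $V_r^{\oplus q}$ at $b$.
\end{corollary}

\begin{proof}
Invariant holomorphic subbundles of $V_m\otimes\cO$ correspond to subspaces of $V_m$ that are invariant under a Borel subgroup of $\mathrm{SL}(2,\cx)$. So there is exactly one of each rank. If $m=q+r$, the quotient of rank $r$ is $\cO(q)\otimes V_r$; the quotient map sends a binary form to its partial derivatives of order $r-1$. By duality, the subbundle is $\cO(-r)\otimes V_q$. These are therefore the elementary types. This proves the last claim, because the representation ring of $\SU(2)$ has no zero divisors, so that the hypotheses force $A_q=V_r$ and $B_r=V_q$.

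By the Clebsch--Gordan rule, $k>q$ and $V_r\subseteq V_{k-q}\otimes V_w$ hold if and only if $V_m\subseteq V_k\otimes V_w$ and $k-w>q-r$. So \eqref{eq:inequality} reads
\[
\#\{i:d_{m,i}>x\}+\#\{i:e_{m,i}>-x\}\leqslant n_m\qquad(x=2-m,4-m,\dots,m-2).
\]
It fails exactly when $d_{m,i}>x$ and $e_{m,n_m+1-i}>-x$ for some $i$ and $x$. All the $d_{m,i}$ and $e_{m,i}$ lie in $\{1-m,3-m,\dots,m-1\}$. Such an $x$ therefore exists exactly when $d_{m,i}+e_{m,n_m+1-i}>0$, in which case $x=d_{m,i}-1$ works.
\end{proof}

\begin{remark}
The solutions of \cite[Section~4]{CDLNY} with $V=V_3\oplus V_1$, $V_{n+2}\oplus V_n$, and $V_5\oplus V_3\oplus V_1$ are the cases $(q,r)=(2,2)$, $(2,n+1)$, and $(3,3)$. Each of them is thus the only spherically symmetric solution with its representation $V$ and its residues.
\end{remark}

\subsection{Dihedral and Platonic solutions}

Let $2\leqslant N\leqslant\infty$. Let $\Gamma$ be generated by $(x,y)\mapsto(y,-x)$ and the diagonal subgroup of order $2N$, which is the whole circle if $N=\infty$. Its image in $\SO(3)$ is dihedral or $\mathrm O(2)$. Let $\nu_d\subseteq V_{d+1}$ be the span of $x^d$ and $y^d$.

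\begin{corollary}
For these groups, a type occurs if and only if \eqref{eq:character} holds and
\[
\sum_{k>d}\hom(\chi,V_{k-d}\otimes A_k)+\sum_{l>d}\hom(\chi\otimes\det\nu_d,V_{l-d}\otimes B_l)\leqslant\hom(\chi\otimes\nu_d,V)
\]
for all $1\leqslant d<N$ and all one-dimensional representations $\chi$ of $\Gamma$.
\end{corollary}

\begin{proof}
An elementary type has $\dim U'=2$ and $Q'=\cO(d)\otimes\chi$, and then $S'=\det U'\otimes(Q')^*$. Its space $Z$ is the open subset of $\PP(\Hom_\Gamma(U',V_{d+1}\otimes\chi))$ on which the image has no base point, and it must be a single point. The representation $U'$ is induced from a character of the diagonal subgroup. So this space of homomorphisms is a weight space in $V_{d+1}\otimes\chi$, and it must be spanned by a single monomial $x^iy^{d-i}$. The image of $U'$ is then spanned by $x^iy^{d-i}$ and $x^{d-i}y^i$, and it has no base point exactly when $i\in\{0,d\}$. The monomial $x^d$ spans its weight space exactly when $d<N$. Hence the elementary types are $A'_d=\chi$ and $B'_d=\chi\otimes\det\nu_d$ for $1\leqslant d<N$, with $U'=\chi\otimes\nu_d$.
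\end{proof}

\subsubsection*{Example: icosahedral solutions of rank six}

Let $\Gamma$ be the binary icosahedral group, and consider solutions of rank six whose residue at $a$ is irreducible. Since $\Gamma$ is perfect, $Q=\cO(6)$. The restriction of $V_6$ to $\Gamma$ is irreducible, while $V_7=H^0(Q)$ is a sum of irreducible representations of dimensions $3$ and $4$. Each of the two generates $Q$, because every orbit in $\PP^1$ has at least $12$ points.

If $U=V_7$, then $S=\cO(-1)\otimes V_6$ and the residue at $b$ is zero. Otherwise $S$ has rank $2$ or $3$, and by \eqref{eq:character} only one $B_l$ is nonzero. The invariant inner product on $U$ is then unique up to a scalar, which an automorphism of $Q$ removes. So exactly two of these solutions have a pole at $b$, and their residues there are $V_3^{\oplus2}$ and $V_2^{\oplus3}$.

\end{document}
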